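# Constrained total-reward Markov decision processes: an exact convex program, and stationary policies without a Slater condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dufour and Genadot proved that a constrained Markov decision process with signed total rewards has the same value as a certain convex program. They assume continuity and compactness, a dominated transition kernel, two finiteness conditions and a Slater condition. We remove the Slater condition, the domination and one of the finiteness conditions, and we weaken continuity and compactness. We also characterize the occupation measures of an arbitrary model, which gives a convex program that is exact with none of these assumptions. Finally, under weak conditions and with no absorption hypothesis, mixtures of $q+1$ deterministic stationary policies suffice for problems with $q$ constraints.

## 1. Setting and known results

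The state space $X$ is a measurable space and the action space $A$ is standard Borel. The set $K\subset X\times A$ of admissible pairs is measurable and contains the graph of a measurable map. The transition kernel is $Q$ and the initial law is $\nu$. A policy $\pi$ has occupation measure
$$\mu^\pi=\sum_{t\ge0}\mathbb P^\pi_\nu\big((X_t,A_t)\in\cdot\big).$$
"Stationary" means randomized stationary, and $\mathbb F$ is the set of deterministic stationary policies. For stationary $\varphi$, $Q_\varphi$ is the induced kernel on $X$. For a measure $\eta$ on $K$, $\eta_X$ is its marginal and $\eta|_S$ is its restriction to states in $S$.

Let $h=(h_1,\dots,h_d):K\to\mathbb R^d$ be measurable, where $d=q+1$, and put
$$g=\sum_i h_i^+,\qquad k=\sum_i h_i^-,\qquad |h|=g+k,\qquad J(\pi)=\mu^\pi(h).$$
We use the conventions $\infty-\infty=-\infty$, $0\cdot\infty=0$ and $\sup\emptyset=-\infty$. A policy $\pi$ is *finite* if $\mu^\pi(|h|)<\infty$. It is *dominated* by $\sigma$ if $J(\sigma)\ge J(\pi)$ coordinatewise. Given real $\theta_2,\dots,\theta_d$, the control problem is
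$$\text{maximize } J_1(\pi)\quad\text{subject to } J_i(\pi)\ge\theta_i\quad(2\le i\le d).\tag{P}$$
For a convex set $\mathcal M$ of measures on $K$, *the program over $\mathcal M$* is to maximize $\eta(h_1)$ over $\eta\in\mathcal M$ subject to $\eta(h_i)\ge\theta_i$ for $i\ge2$.

Every occupation measure solves
$$\eta_X=\nu+\eta Q,\tag{E}$$
but (E) also has "phantom" solutions that come from no policy.

A *flow* is a solution of (E) of the form $\eta=\infty\cdot\alpha+\beta$, with $\alpha$ finite and $\beta_X$ σ-finite. Given a flow, choose $I\subset X$ carrying $\alpha_X$ with $\beta_X|_I\ll\alpha_X$. The *induced policy* $\varphi_\eta$ disintegrates $\alpha$ on $I$ and $\beta$ off $I$.

### The theorem of Dufour and Genadot

Theorems 5.1 and 5.3 of [1] assume that $X$ is Borel and that all of the following hold.

- **(W) or (S).** The action sets $A(x)$ are compact. Under (W), $A(\cdot)$ and the $h_i$ are upper semicontinuous and $Q$ is weakly continuous. Under (S), the $h_i$ are upper semicontinuous in the action and $Q$ is setwise continuous in the action.
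- **(A)** $Q(\cdot|x,a)\ll P(\cdot|x)$ for some Markov kernel $P$. This is automatic under (S). Put $p=\sum_n2^{-n-1}\nu P^n$.
- **(B1)** $\eta(g)$ is bounded over the flows with $\eta_X\ll p$.
- **(B2)** $\mu^\pi(k)<\infty$ for every $\pi$.
- **Slater.** Some policy satisfies all constraints strictly.

They conclude that (P) has the same value as the program over the flows with $\eta_X\ll p$, and that an optimal flow induces an optimal policy.

In [1] these flows are parametrized by pairs of finite kernels. The definition there also requires the two kernels never to vanish together. We omit that normalization, as one must for Lemma 4.2 and the example of [1], where occupation measures can vanish on sets of positive $p$-measure.

### Other known results

*Stationary policies.* Without a Slater condition, they were known to suffice for nonnegative costs under (W) [2]. For signed costs this was known under (S), given a single measure dominating $Q$ and a finiteness condition on the solutions of (E) [3]. The unconstrained case is due to Schäl [4].

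*Occupation measures.* For absorbing models, Dufour and Prieto-Rumeau [5] characterize them by (E) and an absolute continuity condition.

*Finite mixtures of deterministic stationary policies.* Optimal mixtures were obtained by Feinberg and Rothblum [6] in an absorbing setting. Piunovskiy and Zhang [7] obtained them for semicontinuous models with nonnegative costs in which every non-absorbing policy has an infinite cost. Dufour and Prieto-Rumeau [8] showed that such mixtures reproduce every performance vector when the model is uniformly absorbing and the rewards are bounded.

## 2. New results

For a function $u$ on $X$, put $\Delta u(x,a)=u(x)-Qu(x,a)$. A measure is *s-finite* if it is a countable sum of finite measures.

**Theorem 1.** *In every model, a measure $\eta$ on $K$ is an occupation measure if and only if it is s-finite and satisfies* (E) *and the following two conditions.*

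**(C)** *If $S\subset X$ is measurable, $\nu(S)=0$ and $(\eta|_{S^c})Q(S)=0$, then $\eta_X(S)=0$.*

**(D)** *For every bounded measurable $u\ge0$,*
$$\eta\big((\Delta u)^+\big)\le\nu(u)+\eta\big((\Delta u)^-\big).$$

*Hence the program over the convex set defined by these conditions is equivalent to* (P).

Condition (D) is a family of linear inequalities. It takes the difference $u-Qu$ before integrating, so it retains information where (E) only says $\infty=\infty$.

Call a measurable set $Z\subset X$, possibly empty, *safe* if some $f_\infty\in\mathbb F$ satisfies $k(x,f_\infty(x))=0$ and $Q(Z|x,f_\infty(x))=1$ for all $x\in Z$. Put $W^\varphi(x)=\mathbb E^\varphi_x\sum_t g(X_t,A_t)$. We use three conditions.

- **(G)** $\mu^\pi(g)<\infty$ for every policy $\pi$.
- **(Z)** There is a safe set $Z$ such that $\inf_\pi\mathbb E^\pi_x\sum_tk(X_t,A_t)>0$ for every $x\notin Z$.
- **(T)** For every finite $\pi$ and every stationary $\varphi$, $\mu^\pi_X$ is σ-finite on $\{W^\varphi>0\}$.

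Each of (W) and (S) implies (Z). Indeed, under either condition some $f_\infty\in\mathbb F$ minimizes, from every state, the expected total of the nonnegative lower semicontinuous cost $k$ [9]. Take for $Z$ the set where this minimum is zero.

**Theorem 2.** *Assume* (G) *and* (Z). *Every finite policy is dominated by each of the following:*

*(a) a mixture of at most $d=q+1$ deterministic stationary policies;*

*(b) a Markov policy that uses a single $\psi\in\mathbb F$ from some fixed time on;*

*(c) a stationary policy, provided* (T) *also holds.*

Next, let $\mathcal N$ be any family of measurable sets that are $\mu^\pi_X$-null for every $\pi$. Let $\mathcal L$ be the convex set of flows whose marginals vanish on every member of $\mathcal N$, and consider the condition

- **(B)** $\sup_{\eta\in\mathcal L}\eta(g)<\infty$.

Under (A) we may take for $\mathcal N$ the $p$-null sets [1, Lemma 4.1]. Then the program over $\mathcal L$ is the program of [1], and (B) is (B1). Without (A) we may take all sets that no policy visits.

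**Theorem 3.** *Assume* (B).

*(a) Conditions* (G) *and* (T) *hold, and $J(\varphi_\eta)\ge\eta(h)$ for every $\eta\in\mathcal L$.*

*(b) Assume also* (Z). *Then, for all thresholds $\theta$,* (P) *and the program over $\mathcal L$ have the same value, and an optimal flow induces an optimal policy. If the value is finite and* (P) *has an optimal policy, then there is an optimal flow, and there is an optimal stationary policy using at most $q+1$ actions in each state.*

Theorem 3 is thus the theorem of [1] without the Slater condition, (B2) or (A), and with (Z) in place of (W) or (S). Theorem 2(c) goes further by replacing (B) with the strictly weaker pair (G), (T), which involves no phantom solutions.

**Corollary 4.**

*(i) Under* (G) *and* (Z), *the program over the flows satisfying* (C) *and* (D) *has the value of* (P).

*(ii) In Theorem 2,* (Z) *is unnecessary for any finite policy $\pi$ such that $\mu_X^\pi$ is σ-finite outside some safe set.*

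*(iii) Suppose $h$ is bounded and every policy enters an absorbing reward-free set in finite expected time. Then every $J(\pi)$ is a convex combination of at most $d+1$ vectors $J(f)$ with $f\in\mathbb F$.*

Part (iii) removes uniform absorption from the sufficiency theorem of [8]. Section 8 shows that none of (G), (Z), (T) can be deleted from Theorem 2. As in [1], we do not claim that the supremum in (P) is always attained.

## 3. Standard tools

**(F1)** A measure on $K$ with σ-finite marginal has the form $\eta_X\otimes\varphi$ with $\varphi$ stationary. Disintegrating the laws of $(X_t,A_t)$ shows that any controlled process, even one using auxiliary randomization, has the same one-time marginals as a Markov policy [10]. We may therefore mix and concatenate policies. In particular, (G) implies
$$M:=\sup_\pi\mu^\pi(g)<\infty.$$
Otherwise, mixing policies with $\mu^{\pi_n}(g)\ge2^n$ using weights $2^{-n}$ would contradict (G).

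**(F2)** If $P$ is a nonnegative kernel and the measures $\xi,\zeta$ satisfy $\xi\ge\zeta+\xi P$, then $\xi\ge\sum_{n\ge0}\zeta P^n$.

**(F3)** An s-finite measure is equivalent to a finite measure, and has a $[0,\infty]$-valued density with respect to any dominating finite measure. Splitting $X$ according to whether the density of $\mu^\varphi_X$ is infinite shows that $\mu^\varphi\in\mathcal L$ for every stationary $\varphi$.

**(F4)** For a real function that is affine and continuous in each of two variables ranging over convex sets, one of them compact, $\sup\inf=\inf\sup$ [11].

**(F5)** Given finite nonnegative measurable functions $u_n$ on a finite measure space, there are $\tilde u_n\in\operatorname{conv}\{u_n,u_{n+1},\dots\}$ converging almost everywhere in $[0,\infty]$ [12, Lemma A1.1].

## 4. Proof of Theorem 1

An occupation measure is s-finite and satisfies (E). For $S$ as in (C), induction gives $\mathbb P(X_t\in S)=0$ for all $t$. Condition (D) follows by monotone convergence from
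$$\sum_{t<n}\mathbb E\,\Delta u(X_t,A_t)=\nu(u)-\mathbb E\,u(X_n)\le\nu(u).$$

For the converse, we cut $\eta$ into finite pieces that can be run one after another. Call $(\nu,\eta)$ *consistent* if $\eta$ is s-finite and (E), (C), (D) hold. Write $\eta=e\kappa$ with $\kappa$ finite. For finite $m\le\eta$, define $\eta-m$ by subtracting densities, so that infinite values of $e$ stay infinite.

A *segment from $\nu$* is a finite measure $m$ on $K$ such that
$$m_X\le\nu+\delta\,mQ\quad\text{for some }\delta\in[0,1).$$
If $m$ is a segment, so is $m/2$.

**Lemma 5.** *A segment $m$ from $\nu$ is the occupation measure of a controlled process started from $\nu$ and stopped at an almost surely finite randomized time. The state at that time has law $\nu+mQ-m_X$.*

*Proof.* Write $m=m_X\otimes\varphi$ and $c=dm_X/d(\nu+\delta mQ)\in[0,1]$. Continue with probability $c(X_0)$ at time $0$, and with probability $\delta c(X_t)$ at each later time. When continuing, use $\varphi$. The lifetime has a geometric tail.

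Both $m_X$ and the state occupation measure before stopping are finite solutions of $\xi=c\cdot(\nu+\delta\xi Q_\varphi)$. The right side is a contraction in total variation, so the two solutions coincide. Finally, the measure $\nu+mQ$ of arrivals is the sum of the measure $m_X$ of departures and the law of the stopped state. ∎

**Lemma 6.** *If $(\nu,\eta)$ is consistent and $m\le\eta$ is a segment from $\nu$, then*
$$\nu'=\nu+\tfrac12(mQ-m_X),\qquad\eta'=\eta-\tfrac12m$$
*form a consistent pair.*

*Proof.* Condition (E) follows by cancelling finite measures. Condition (C) follows from $\nu'\ge\nu/2$ and $\eta/2\le\eta'\le\eta$. For (D) we may assume $\eta'((\Delta u)^-)<\infty$. Then $\Delta u\in L^1(\eta)$ by (D) for $\eta$, and
$$\eta'(\Delta u)\le\nu(u)-\tfrac12m(\Delta u)=\nu'(u).\qquad∎$$

**Lemma 7.** *Let $(\nu,\eta)$ be consistent, let $\eta_0\le\eta$ be finite, and let $\varepsilon>0$. There are a segment $m\le\eta$ and a measure $m_0$ with $m_0\le m$, $m_0\le\eta_0$ and $m_0(K)\ge\eta_0(K)-\varepsilon$.*

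*Proof.* Let $s$ be the supremum of $m_0(K)$ over all segments $m\le\eta$ and all $m_0\le m$ with $m_0\le\eta_0$. We must show $s\ge\eta_0(K)$.

Put $\eta_1=\eta-\eta_0$, choose finite measures $\eta_{1,n}\uparrow\eta_1$, and let $\delta_n=1-1/n$. The pairs $w=(w_0,w_1)$ of $[0,1]$-valued functions form a weakly compact convex subset of $L^2(\eta_0)\times L^2(\eta_{1,n})$. With $m_w=w_0\eta_0+w_1\eta_{1,n}$, consider
$$\eta_0(w_0)+\nu(u)+m_w(\delta_nQu-u)$$
for bounded measurable $u\ge0$. Its infimum over $u$ is $\eta_0(w_0)$ if $(m_w)_X\le\nu+\delta_nm_wQ$, and is $-\infty$ otherwise. Its maximum over $w$ is
$$\Phi_n(u)=\nu(u)+\eta_0\big((1+\delta_nQu-u)^+\big)+\eta_{1,n}\big((\delta_nQu-u)^+\big).$$
By (F4) there are bounded $u_n\ge0$ with $\Phi_n(u_n)\le s+1/n$.

The functionals $\Phi_n$ are convex and increase with $n$, so this bound survives passing to the convex combinations in (F5). We may thus assume that $u_n$ converges $\kappa_X$-almost everywhere. Put $u=\liminf u_n$ everywhere. Fatou's lemma, applied first to $Q$ and then to the outer integrals, gives
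$$\nu(u)+\int_{\{u<\infty\}}(1+Qu-u)^+\,d\eta_0+\int_{\{u<\infty\}}(Qu-u)^+\,d\eta_1\le s.\tag{1}$$
Since $s<\infty$, the set $S=\{u=\infty\}$ satisfies the premises of (C). Hence $u$ and $Qu$ are finite $\eta$-almost everywhere, and $\eta((\Delta u)^-)<\infty$.

Because $Q(u\wedge N)\le(Qu)\wedge N$, we have $(\Delta(u\wedge N))^-\le(\Delta u)^-$. Apply (D) to $u\wedge N$ and use Fatou's lemma as $N\to\infty$. This yields $\Delta u\in L^1(\eta)$ and $\eta(\Delta u)\le\nu(u)$. Now (1) gives
$$s\ge\nu(u)+\eta_0(K)-\eta(\Delta u)\ge\eta_0(K).\qquad∎$$

**Construction of the policy.** Start from $\nu_0=\nu$ and $e_0=e$. Given a consistent pair $(\nu_j,e_j\kappa)$, choose a segment $m_j=s_j\kappa\le e_j\kappa$ from $\nu_j$ as described below. Then pass to the next pair by Lemma 6, so that $e_{j+1}=e_j-s_j/2$.

*For even $j$,* apply Lemma 7 to $\eta_0=(e_j\wedge1)\kappa$ to obtain
$$\int\big((e_j\wedge1)-s_j\big)^+d\kappa\le2^{-j}.\tag{2}$$

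*For odd $j$,* choose $m_j$ with marginal $\nu_j/2$. To see that this is possible, write $\kappa=\kappa_X\otimes\varphi$. By (E), $\nu_j=r\kappa_X$ with $r$ finite and $r(x)\le\int e_j\,d\varphi(\cdot|x)$ almost everywhere. Take the least integer $N(x)$ such that $\int(e_j\wedge N(x))\,d\varphi(\cdot|x)\ge r(x)/2$, and scale $e_j\wedge N(x)$ down to obtain equality.

We claim that $\sum_js_j/2=e$ almost everywhere. The sum is at most $e$, so the claim holds where the sum is infinite. Where it is finite, (2) gives $\sum_{j\text{ even}}(e_j\wedge1)<\infty$ almost everywhere. Then $e_j\to0$, which proves the claim.

Now run the stopped processes of Lemma 5 for $m_0/2,m_1/2,\dots$ in succession, with fresh randomization at each stage. Stage $j$ starts with law $\nu_j$. At odd stages we can take $\delta=0$ and $c=1/4$, so each odd stage makes one step with probability $1/4$, independently. The total lifetime is therefore infinite almost surely. The occupation measure is $\sum_jm_j/2=\eta$, and (F1) completes the proof. ∎

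## 5. Lexicographically optimal stationary policies

Let $\Lambda$ be a matrix with $d$ columns and nonnegative entries, and let $\preceq$ be the lexicographic order. A finite policy $\pi$ is *$\Lambda$-optimal* if $\Lambda J(\sigma)\preceq\Lambda J(\pi)$ for every finite $\sigma$. If $\Lambda$ has no rows, every finite policy is $\Lambda$-optimal.

We repeatedly use the following fact: if $Y\succeq0$ is an integrable random vector, then $\mathbb EY\succeq0$, with equality only if $Y=0$ almost surely.

The next proposition replaces the Lagrange multipliers of [1]. Lexicographic optimization was used by Main and Randour [13] to obtain finite mixtures of history-dependent pure policies. Here we need the policies to be stationary.

**Proposition 8.** *Assume* (G) *and* (Z). *If $\pi$ is $\Lambda$-optimal and $\lambda\in\mathbb R^d_+$, then*
$$\sup\{\lambda\cdot J(f):\ f\in\mathbb F\text{ is }\Lambda\text{-optimal}\}\ge\lambda\cdot J(\pi).$$

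*Proof.* We may assume $\lambda\in[0,1]^d$. We will take $\pi=(f_t)$ deterministic Markov and set $f(x)=f_{\tau(x)}(x)$, where $\tau(x)$ maximizes a penalized continuation value.

**Step 1: reduction to a deterministic Markov policy.** By (F1), assume $\pi$ is Markov. Realize its action at time $t$ as a measurable function of $(X_t,\xi_t)$, where the $\xi_t$ are independent and uniform [14, Lemma 3.22]. Fixing $\xi=(\xi_t)$ gives a deterministic Markov policy $\pi^\xi$, and $\mu^\pi=\int\mu^{\pi^\xi}d\xi$.

Almost every $\pi^\xi$ is finite and, by the fact above, $\Lambda$-optimal. One of these has $\lambda\cdot J(\pi^\xi)\ge\lambda\cdot J(\pi)$. We may thus assume $\pi=(f_t)_{t\in\mathbb N}$ with $f_t\in\mathbb F$.

**Step 2: continuation values and penalties.** Let $f_\infty$ be the policy in the definition of the safe set $Z$. Use indices $t\in\overline{\mathbb N}=\mathbb N\cup\{\infty\}$, with $\infty+1=\infty$, and write $Q_t=Q_{f_t}$.

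Let $U_t(x)$, $W_t(x)$ and $u_t(x)$ be the expected totals of $|h|$, $g$ and $h$ when one starts at $x$ and uses $f_t,f_{t+1},\dots$. The vector $u_t$ is defined on $\{U_t<\infty\}$. For finite $t$, let $\nu_t$ be the law of $X_t$ under $\pi$.

Since $\pi$ is finite, there are numbers $1\le c_t\uparrow\infty$ with $\sum_tc_t\,\mathbb E^\pi_\nu|h|(X_t,A_t)<\infty$. For finite $t$ define
$$\rho_t(x)=c_t|h|(x,f_t(x))+2^{-t}U_t(x),\qquad L_t=\sum_{s\ge t}Q_t\cdots Q_{s-1}\rho_s,$$
and put $\rho_\infty=L_\infty=0$. For finite $t$ we then have
$$L_t=\rho_t+Q_tL_{t+1},\qquad L_t\ge c_tU_t,\qquad\nu_t(L_t)\le\nu(L_0)<\infty.$$

**Step 3: the vectors $\Lambda u_t$ agree.** For finite $t$ let $Y_t=\{x\in Z:U_t(x)<\infty,\ \Lambda u_t(x)=0\}$. Put
$$\nu_\infty=\sum_{t,n\in\mathbb N}2^{-t-n}(\nu_t|_{Y_t})Q_\infty^n.$$

Let $\sigma_t$ follow $\pi$, except that it switches permanently to $f_\infty$ at time $t$ if $X_t\in Y_t$. It is finite by (G), and
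$$\Lambda J(\sigma_t)-\Lambda J(\pi)=\int_{Y_t}\Lambda u_\infty\,d\nu_t.$$
The integrand is coordinatewise nonnegative. By optimality of $\pi$ it vanishes almost everywhere, so $\sigma_t$ is $\Lambda$-optimal. On $Z\cap\{U_\infty<\infty\}$ we have $\Lambda u_\infty\ge Q_\infty\Lambda u_\infty\ge0$. Hence $\nu_\infty$ is carried by
$$Y_\infty:=\{x\in Z:U_\infty(x)<\infty,\ \Lambda u_\infty(x)=0\}.$$

For every $t\in\overline{\mathbb N}$ and $\nu_t$-almost every $x$,
$$U_t(x)<\infty,\quad\text{and}\quad\Lambda u_s(x)\preceq\Lambda u_t(x)\ \text{ for all }s\in\overline{\mathbb N}\text{ with }U_s(x)<\infty.\tag{3}$$
Only the comparison needs proof. If it failed, there would be an index $s$ and a set $B$ with $\nu_t(B)>0$ on which $U_s$ is bounded and $\Lambda u_s\succ\Lambda u_t$. For finite $t$, modify $\pi$ by switching to $(f_s,f_{s+1},\dots)$ at time $t$ on $\{X_t\in B\}$. For $t=\infty$, make the same switch in some $\sigma_j$ at a time $j+n$, on an event $\{X_j\in Y_j,\ X_{j+n}\in B\}$ of positive probability. In both cases the new policy is finite and has a lexicographically larger $\Lambda J$, which is impossible.

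Let $\Gamma_t^0$ be the set where (3) holds and $L_t<\infty$, intersected with $Y_\infty$ when $t=\infty$. Obtain $\Gamma_t^{n+1}$ from $\Gamma_t^n$ by deleting the points with $Q_t(\Gamma^n_{t+1}|x)<1$ and the points of $Y_t\setminus\Gamma_\infty^n$. Only $\nu_t$-null sets are deleted, because $\nu_tQ_t\ll\nu_{t+1}$ and $\nu_t|_{Y_t}\ll\nu_\infty$. Thus $\Gamma_t=\bigcap_n\Gamma_t^n$ carries $\nu_t$, and
$$Q_t(\Gamma_{t+1}|x)=1\quad(x\in\Gamma_t),\qquad\Gamma_t\cap Y_t\subset\Gamma_\infty.\tag{4}$$
By (3), there is a single function $b$ on $\Gamma=\bigcup_{t\in\overline{\mathbb N}}\Gamma_t$ with $b=\Lambda u_t$ on each $\Gamma_t$. It vanishes on $\Gamma_\infty$.

**Step 4: choosing a time for each state.** Fix $\varepsilon>0$. On $\Gamma_t$ put $V_t=\lambda\cdot u_t-\varepsilon L_t$ for finite $t$, and $V_\infty=0$. For $x\in\Gamma$ let
$$V(x)=\sup\{V_t(x):t\in\overline{\mathbb N},\ x\in\Gamma_t\}.$$

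This supremum is attained. We need only consider the case where $D=\{t\in\mathbb N:x\in\Gamma_t\}$ is infinite. For $t\in D$,
$$V_t(x)\le(1-\varepsilon c_t)U_t(x).$$

- If $\inf_DU_t(x)>0$, then $V_t(x)\to-\infty$ along $D$, so there is a maximum.
- If $\inf_DU_t(x)=0$, then $b(x)=0$, and $x\in Z$ by (Z). Hence $x\in\Gamma_\infty$ by (4). Since $V_t(x)\le0=V_\infty(x)$ for all large $t\in D$, there is again a maximum.

Let $\tau(x)$ be the least maximizer, which is measurable. Define $f(x)=f_{\tau(x)}(x)$ on $\Gamma$, and $f=f_0$ elsewhere. By (4), under $f$ the process stays in $\Gamma$ almost surely. Write $h_f(x)=h(x,f(x))$ and $\rho_\tau(x)=\rho_{\tau(x)}(x)$, and define $L_\tau,U_\tau,W_\tau$ likewise. On $\Gamma$,
$$V\le\lambda\cdot h_f-\varepsilon\rho_\tau+Q_fV,\qquad b=\Lambda h_f+Q_fb.\tag{5}$$
The identity is the one-step equation for $u_{\tau(x)}$. For $\tau(x)=t<\infty$, the inequality follows from the one-step equation for $V_t$ and from $V\ge V_{t+1}$ on $\Gamma_{t+1}$. For $\tau(x)=\infty$, it follows from $h_f(x)\ge0$ and $V\ge0$ on $\Gamma_\infty$.

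**Step 5: evaluating $f$.** Write $\mathbb E=\mathbb E^f_\nu$. Consider the policy that uses $f$ for $n$ steps and then $f_{\tau(X_n)},f_{\tau(X_n)+1},\dots$. It shows that
$$\mathbb E\Big[\sum_{s<n}g(X_s,A_s)+W_\tau(X_n)\Big]\le M.$$
Since $\lambda\cdot h\le g$ and $V\le W_\tau-\varepsilon L_\tau$, all terms in the inequality of (5) have integrable positive parts along the process. Iterating it gives
$$\nu(V_0)\le\mathbb E\Big[\sum_{s<n}(\lambda\cdot h_f-\varepsilon\rho_\tau)(X_s)+V(X_n)\Big]\le M-\varepsilon\,\mathbb E\Big[\sum_{s<n}\rho_\tau(X_s)+L_\tau(X_n)\Big].\tag{6}$$
As $\nu(V_0)$ is finite,
$$\sum_s\mathbb E\rho_\tau(X_s)<\infty,\qquad\sup_n\mathbb EL_\tau(X_n)<\infty.$$
In particular $f$ is finite, by (G) and because $k(x,f(x))\le\rho_\tau(x)$ on $\Gamma$.

Put $R=U_\tau1_{\{\tau<\infty\}}$. Distinguishing $\tau\le N$ from $\tau>N$ gives
$$R\le2^N\rho_\tau+L_\tau/c_N.$$
Letting first $n$ and then $N$ tend to infinity, we obtain $\mathbb ER(X_n)\to0$.

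The norm of $b$ is at most a constant times $R$. Iterating the identity in (5) therefore gives $\Lambda J(f)=\nu(b)=\Lambda J(\pi)$, so $f$ is $\Lambda$-optimal. Also $V\le R$, so (6) gives
$$\lambda\cdot J(f)\ge\nu(V_0)=\lambda\cdot J(\pi)-\varepsilon\nu(L_0).$$
Since $L_0$ does not depend on $\varepsilon$, the proposition follows. ∎

## 6. Proofs of Theorem 2 and Corollary 4

Let $\pi$ be finite and put $v=J(\pi)$. Among nonnegative matrices with linearly independent rows for which $\pi$ is $\Lambda$-optimal, choose $\Lambda$ with the most rows. Put $H=\ker\Lambda$, $H_+=H\cap\mathbb R^d_+$, and
$$\mathcal C=\operatorname{conv}\{J(f)-v:f\in\mathbb F\text{ is }\Lambda\text{-optimal}\}-H_+\ \subset H.$$
This set is nonempty by Proposition 8.

**Claim.** *The origin is an interior point of $\mathcal C$ relative to $H$.*

Otherwise some linear functional $y\mapsto\lambda\cdot y$ is nonzero on $H$ and nonpositive on $\mathcal C$. It is then nonnegative on $H_+$. In particular, $\lambda_i\ge0$ whenever column $i$ of $\Lambda$ is zero. Adding a large multiple of the sum of the rows of $\Lambda$ therefore makes $\lambda\ge0$ without changing the functional on $H$.

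By Proposition 8, $\lambda\cdot J(\sigma)\le\lambda\cdot v$ for every $\Lambda$-optimal $\sigma$. So $\pi$ stays optimal when $\lambda$ is appended to $\Lambda$ as a last row. This row is independent of the others, which contradicts maximality and proves the claim.

### Part (a)

Since $0\in\mathcal C$, some polytope whose vertices have the form $J(f)$, $f\in\mathbb F$, contains a point $\ge v$. Move that point in the direction $(1,\dots,1)$ as far as the polytope allows. It then lies in a face of dimension at most $d-1$. By Carathéodory's theorem it is a convex combination of at most $d$ vertices.

### Part (b)

By the claim, there are $r>0$ and $\Lambda$-optimal $f_1,\dots,f_N\in\mathbb F$ such that, with $y_j=J(f_j)-v$, the set $\operatorname{conv}\{y_j\}-H_+$ contains the closed ball of radius $r$ about $0$ in $H$. It follows that
$$y_j'\in H,\quad\max_j\|y_j'-y_j\|<r\quad\Longrightarrow\quad0\in\operatorname{conv}\{y'_j\}-H_+.\tag{7}$$
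Indeed, a unit functional on $H$ that is nonpositive on the last set would be smaller than $r$ on the whole ball.

Let $\nu^n=N^{-1}\sum_j\nu Q_{f_j}^n$. Condition (G) also holds for the initial law $\nu^n$. Consider the uniform mixture of the $f_j$, observed from time $n$ on. It is $\Lambda$-optimal for $\nu^n$, since a better continuation would improve the mixture itself. Its expected total of $|h|$ is a number $\varepsilon_n$ tending to $0$.

Apply Proposition 8 with initial law $\nu^n$, rewards $(h,-k)$, matrix $(\Lambda\ \ 0)$ and $\lambda=(0,\dots,0,1)$. Conditions (G) and (Z) still hold. We obtain $\psi_n\in\mathbb F$ that is $\Lambda$-optimal for $\nu^n$ and whose expected total of $k$ from $\nu^n$ is at most $\varepsilon_n+1/n$.

Let $\sigma_{j,n}$ use $f_j$ for $n$ steps and $\psi_n$ afterwards. These policies are finite. The average over $j$ of $\Lambda J(\sigma_{j,n})$ is $\Lambda v$, and each term is $\preceq\Lambda v$. Hence each term equals $\Lambda v$. Moreover, for every $i$,
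$$J_i(f_j)-N(2\varepsilon_n+1/n)\le J_i(\sigma_{j,n})\le M.$$
Along a subsequence, therefore, $J(\sigma_{j,n})\to J(f_j)+z_j$ for all $j$, with $z_j\in H_+$.

For large $n$ in this subsequence, apply (7) to $y_j'=J(\sigma_{j,n})-v-z_j$. It shows that some mixture of $\sigma_{1,n},\dots,\sigma_{N,n}$ dominates $\pi$. This mixture uses $\psi_n$ from time $n$ on, and (F1) turns it into a Markov policy with the same property.

### Part (c)

Disintegrating an arbitrary occupation measure can lose mass, even when it is σ-finite [15]. We show that no reward is lost for the policy $\sigma$ given by (b).

Suppose $\sigma$ uses $\psi$ from time $n$ on, and let $\nu_t$ be its state laws. It is finite, since it dominates $\pi$ and (G) holds. Write
$$\mu=\mu^\sigma=m+\omega\otimes\psi,$$
where $m=m_X\otimes\varphi_1$ accounts for the first $n$ steps and $\omega=\sum_{t\ge n}\nu_t$.

Let $a<\infty$ and $w\le\infty$ be the densities of $m_X$ and $\omega$ with respect to a finite measure equivalent to $\mu_X$. Put $\chi=w/(a+w)$, with $\chi=1$ if $w=\infty$ or $a+w=0$, and define
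$$\varphi=(1-\chi)\varphi_1+\chi\,\delta_\psi.$$
Then $\mu_X\otimes\varphi\le\mu$, with equality over $\{w<\infty\}$. By (E) and (F2), $\mu^\varphi\le\mu$. It now suffices to prove $\mu^\varphi(g)=\mu(g)$, for then no positive part is lost and no negative part increases.

Let $S=\{W^{\varphi'}>0\}$, where $\varphi'=(\varphi_1+\delta_\psi)/2$. Outside $S$, neither $\varphi_1$ nor $\psi$ earns any $g$ or leads into $S$. We may therefore restrict all measures and kernels to $S$, where $\mu_X$ is σ-finite by (T). There the measure $\gamma=\mu_X-\mu_X^\varphi$ satisfies
$$\gamma=\gamma Q_\varphi,\qquad\mu(g)-\mu^\varphi(g)=(\gamma\otimes\varphi)(g).$$

Split $Q_\varphi=P_0+P_1$, where $P_0(\cdot|x)=\chi(x)Q_\psi(\cdot|x)$, and put $\zeta=\gamma P_1$. Since $(1-\chi)\gamma\le m_X$ and $\chi\gamma\le\omega$,
$$\zeta\le mQ=\sum_{t=1}^n\nu_t,\qquad\gamma P_0^j\le\omega Q_\psi^j\le\sum_{t\ge n+j}\nu_t\quad(j\ge1).$$
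The last sum tends to zero on sets of finite $\mu_X$-measure. Iterating $\gamma=\zeta+\gamma P_0$ therefore gives $\gamma=\sum_j\zeta P_0^j$.

Let $\xi=\sum_j\zeta Q_\varphi^j$. Then $\xi=(\zeta+\xi P_1)+\xi P_0$, so (F2) gives $\xi\ge\sum_j(\zeta+\xi P_1)P_0^j$. Consequently $\xi\ge l\gamma$ implies $\xi\ge(l+1)\gamma$. Starting from $l=0$, we obtain for every integer $l\ge0$
$$l\,(\gamma\otimes\varphi)(g)\le(\xi\otimes\varphi)(g)\le\sum_{t=1}^n\nu_t(W^\varphi)\le nM.$$
Hence $(\gamma\otimes\varphi)(g)=0$. ∎

### Proof of Corollary 4

(i) The flows in question are occupation measures by Theorem 1. Conversely, a feasible policy with $J_1>-\infty$ is finite. By Theorem 2(a) it is dominated by a finite mixture of stationary policies, whose occupation measure is a flow by (F3) and satisfies (C) and (D).

(ii) Choose a measurable $\rho\ge0$ on $X$ that vanishes exactly on the safe set and has $\mu_X^\pi(\rho)<\infty$. Add $-\rho$ as a further reward. Then (Z) holds, $\pi$ is still finite, and (G) and (T) are preserved. Apply Theorem 2 and discard the extra coordinate. The argument in part (a) reduces the mixture to $d$ policies.

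(iii) Apply (ii) to the rewards $(h,-h)$, taking the absorbing set as the safe set. Domination now means equality. Carathéodory's theorem in $\mathbb R^d$ gives the bound $d+1$. ∎

## 7. Proof of Theorem 3

**(B) implies (G).** Given $\pi$ and $\delta<1$, write
$$m=\sum_t\delta^t\,\mathbb P^\pi_\nu\big((X_t,A_t)\in\cdot\big)=m_X\otimes\varphi.$$
The finite measure $m_X$ satisfies $m_X=\nu+\delta m_XQ_\varphi$, so $m_X=\sum_t\delta^t\nu Q_\varphi^t$. Hence $m\le\mu^\varphi\in\mathcal L$. Letting $\delta\uparrow1$ gives $\mu^\pi(g)\le\sup_{\mathcal L}\eta(g)$.

**(B) implies (T).** Let $\mu=\mu^\pi$, and let $I$ be the set where $\mu_X$ has infinite density with respect to an equivalent finite measure. For stationary $\varphi$, put
$$\omega=\sum_{n\ge0}\big(\mu_X|_I+(\mu|_I)Q\big)Q_\varphi^n,\qquad\eta=\mu+\infty\cdot(\mu|_I+\omega\otimes\varphi).$$
Since $\mu_X=\mu_X+\infty\cdot\mu_X|_I$, both $\eta_X$ and $\nu+\eta Q$ equal $\mu_X+\infty\cdot\omega$. Thus $\eta$ is a flow, with $\beta=\mu|_{I^c}$.

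It belongs to $\mathcal L$ because $\omega\ll\sum_n\mu_XQ_\varphi^n$, which is a sum of state laws of policies. Condition (B) now forces $(\omega\otimes\varphi)(g)=0$. Hence $W^\varphi=0$ holds $\mu_X$-almost everywhere on $I$, which proves (T).

**The induced policy dominates the flow.** This step shortens the argument of [1, Theorem 4.3]. Let $\eta=\infty\cdot\alpha+\beta\in\mathcal L$, with $I$ and $\varphi=\varphi_\eta$ as in Section 1. Then $\eta_X|_I=\infty\cdot\alpha_X$ and
$$\eta_X\otimes\varphi=\infty\cdot\alpha+\beta|_{I^c}\le\eta.$$
By (E) and (F2), $\mu^\varphi\le\eta_X\otimes\varphi$. Define
$$\gamma=\big(\beta|_{I^c}-\mu^\varphi|_{I^c}\big)+\eta|_I.$$
Then $\eta=\mu^\varphi+\gamma$, since $\mu^\varphi|_I\le\infty\cdot\alpha$.

We check that $\eta+n\gamma$ satisfies (E) for every $n$. On $I^c$, subtracting the σ-finite equations (E) for $\eta$ and $\mu^\varphi$ gives $\gamma_X=\gamma Q$. On subsets of $I$, $\eta_X$ takes only the values $0$ and $\infty$ and dominates both $\gamma_X$ and $\gamma Q$, so adding $n\gamma$ changes neither side of (E).

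Also $\eta+n\gamma$ has the form required of a flow and is at most $(n+1)\eta$. So it belongs to $\mathcal L$ for all $n$, and (B) gives $\gamma(g)=0$. Consequently $\mu^\varphi(h_i^+)=\eta(h_i^+)<\infty$ and $\mu^\varphi(h_i^-)\le\eta(h_i^-)$. This proves (a).

**Part (b).** By (a), each feasible flow induces a feasible policy that is at least as good.

Conversely, let $\pi$ be feasible with $J_1(\pi)>-\infty$. It is finite by (G). Theorem 2(a) gives a convex combination $\eta=\sum_{j=1}^da_j\mu^{f_j}$, with $f_j\in\mathbb F$, such that $\eta(h)\ge J(\pi)$. By (F3), $\eta\in\mathcal L$.

The two values therefore agree, and optimal solutions transfer as stated. Finally, this $\eta$ is carried by the graphs of $f_1,\dots,f_d$. So $\varphi_\eta(\cdot|x)$ can be chosen to be supported on $\{f_1(x),\dots,f_d(x)\}$. ∎

## 8. Sharpness

Each example has an initial state $0$ and one absorbing reward-free state. "Exit" means moving to the absorbing state.

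1. **(G) and (T) together are strictly weaker than (B).** Take one action, with reward $1$ and exit probability $1/2$. The value is $2$, and (G), (Z), (T) hold. But there is a flow with $\eta_X(\{0\})=\infty$, so the program of [1] has value $\infty$. This flow satisfies (C). Condition (D) with $u=1_{\{0\}}$ excludes it, since it gives $\eta_X(\{0\})\le2$.

2. **(Z) cannot be deleted from Theorem 2 or 3.** Let action $a\in(0,1]$ have reward $-a$ and exit probability $a$. Condition (B) holds because $g=0$. Every stationary policy earns $-1$, and every flow earns $-1$ or $-\infty$. The policy $a_t=\varepsilon2^{-t-1}$ earns at least $-\varepsilon$.

3. **(T) cannot be deleted from Theorem 2(c).** Let staying earn $(0,0)$ and exiting earn $(1,-1)$, and take $\theta_2=-1/2$. Conditions (G), (W), (S) and the Slater condition hold. The value is $1/2$, but the only feasible stationary policy earns $0$.

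4. **(G) cannot be deleted from Theorem 2(a).** Let staying earn $(1,-1)$ and exiting earn $(0,0)$. Staying once and then exiting earns $(1,-1)$. No mixture of the two deterministic stationary policies dominates this.

5. **The number $q+1$ is optimal.** Take $d$ exit actions whose rewards are the unit vectors of $\mathbb R^d$. Dominating $(1/d,\dots,1/d)$ requires all of them.
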